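# A determinantal formula for the entropy of restricted permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Schmidt placed the entropy of the permutations of a group with $k$ allowed moves in an interval of length about $(\log k)/2k$, assuming polynomial growth. For every infinite amenable group and every set of moves, we determine asymptotically where in this interval the entropy lies. The answer is a Fuglede–Kadison determinant. For torsion-free groups we obtain the sharp upper bound $\log(k/e)+(c_*+o(1))/k$, with $c_*\approx1.276$. Both results follow from a second-order formula for the permanent of an arbitrary doubly stochastic matrix with small entries.

## 1. Introduction

Let $\Gamma$ be a countably infinite amenable group and let $A\subset\Gamma$ have $k$ elements. The permutations $\sigma$ of $\Gamma$ with $s^{-1}\sigma(s)\in A$ for all $s$ form a shift of finite type $X_A$. We write $h(X_A)$ for its topological entropy.

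### Previous results

Li and Schmidt [LS, Corollary 7.5 and Theorem 7.8] proved
$$\log\frac ke\le h(X_A)\le\frac{\log k!}{k}=\log\frac ke+\frac{\log 2\pi k}{2k}+O(k^{-2}).\tag{1}$$
Their upper bound assumes that $\Gamma$ is finitely generated of polynomial growth, and they ask whether this assumption can be removed. They also define a permanent $\operatorname{per}(f)$ for nonnegative $f\in\mathbb R\Gamma$, with $\operatorname{per}(1_A)=h(X_A)$. They bound it below by Fuglede–Kadison determinants and obtain equality in a few examples.

The finite analogue of $h(X_A)$ is $\frac1n\log\operatorname{pm}(\mathcal G)$, where $\operatorname{pm}$ counts the perfect matchings of a $k$-regular bipartite graph $\mathcal G$ on $2n$ vertices.

- Schrijver's lower bound [S] is $\log\frac ke+\frac1{2k}+O(k^{-2})$, and Brègman's upper bound [B] is $\frac1k\log k!$. Both are sharp over all such graphs.
- Csikvári [C] improved the lower bound for vertex-transitive graphs with short cycles. He also proved convergence along locally convergent sequences of vertex-transitive bipartite graphs.
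- The Bethe approximation has error at most $\frac12\log2$ per row [AR], and at most $\frac2g\log2$ per row when the girth is at least $g$ [DJ1].
- McCullagh [M] obtained $\operatorname{per}P\sim\frac{n!}{n^n}\det(I+\frac1n\mathbf 1\mathbf 1^T-P^TP)^{-1/2}$ for doubly stochastic $P$ with entries of order $1/n$ and a spectral gap; see also [DW, L]. In that dense setting his formula is more precise than ours. The matrices arising from amenable groups are sparse and have no spectral gap.

To my knowledge, no formula was known for the term following $\log(k/e)$, either for general groups or for general regular bipartite graphs.

### New results

All constants in $O(\cdot)$ and $\lesssim$ are absolute. In the asymptotic statements, $k$ and $1/\varepsilon$ exceed an absolute constant. For $f=1_A/k$ put
$$p_j(A)=\big((ff^*)^j\big)(1),\qquad D(A)=\sum_{j\ge1}\Big(1-\frac1k\Big)^j\,\frac{p_j(A)}{2j}.$$
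Thus $-2D(A)$ is the logarithm of the Fuglede–Kadison determinant of $1-(1-\frac1k)ff^*$. Since $p_j(A)\le p_1(A)=1/k$, we have $\frac{k-1}{2k^2}\le D(A)\le\frac{\log k}{2k}$.

**Theorem 1.** *For every countably infinite amenable $\Gamma$ and every $A\subset\Gamma$ with $|A|=k$,*
$$h(X_A)=\log\frac ke+\Big(1+O\Big(\frac{\log\log k}{\log k}\Big)\Big)D(A).$$

If $A$ is a subgroup, then $h(X_A)=\frac1k\log k!$ and $D(A)=\frac{\log k}{2k}$. So the relative error is optimal up to the factor $\log\log k$.

For torsion-free groups, the term $(\log k)/2k$ in (1) has the wrong order of magnitude. Let $[k]=\{0,\dots,k-1\}\subset\mathbb Z$, let $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$, and put
$$c_*=-\frac12\int_{\mathbb R}\log(1-\operatorname{sinc}^2x)\,dx\approx1.276 .$$

**Theorem 2.** *If $\Gamma$ is also torsion-free, then*
$$h(X_A)=\log\frac ke+D(A)+O(k^{-7/6}\log^3k),\qquad D(A)\le D([k])=\frac{c_*}k+O(k^{-3/2}).$$
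*Hence*
$$h(X_A)\le\log\frac ke+\frac{c_*}k+O(k^{-7/6}\log^3k),$$
*with equality up to the error term when $A=\{1,g,\dots,g^{k-1}\}$ and $g\ne1$.*

Both theorems come from the next one, which assumes no symmetry, density or spectral gap.

**Theorem 3.** *Let $P$ be an $n\times n$ doubly stochastic matrix with entries at most $\varepsilon$. Put $\ell=\log(1/\varepsilon)$, $K=PP^T$, $p_j=\frac1n\operatorname{tr}K^j$, and*
$$D=-\frac1{2n}\log\det\big(I-(1-\varepsilon)K\big)=\sum_{j\ge1}(1-\varepsilon)^j\frac{p_j}{2j}.$$

*(a) We have $\big|\frac1n\log\operatorname{per}P+1-D\big|\lesssim(D+\varepsilon)\dfrac{\log\ell}{\ell}$.*

*(b) If $\kappa\ge1$ and $p_j\le\kappa\varepsilon/\sqrt j$ for $1\le j\le1/\varepsilon$, then the left side in (a) is $O(\kappa\varepsilon^{7/6}\ell^3)$.*

*The same statements hold for a finitely supported probability vector $f\le\varepsilon$ on $\Gamma$. In that case $\frac1n\log\operatorname{per}P$ is replaced by $\operatorname{per}(f)$, and $D$ is given by the series with $p_j=((ff^*)^j)(1)$.*

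In particular, the spectrum of a $k$-regular bipartite graph determines $\frac1n\log\operatorname{pm}(\mathcal G)-\log\frac ke$ up to a factor $1+o_k(1)$, uniformly in $n$.

In Section 5 we also record that the upper bound in (1) holds for all amenable groups and all $k$. This is a short deduction from Brègman's theorem, and it answers the question of Li and Schmidt.

### Method and notation

We use the monomer–dimer interpolation of Csikvári [C], with the vertex weights of Dong and Jain [DJ2] that make all monomer probabilities equal. Its derivative is governed by the covariances of the monomers. The main new step, Proposition 6, is an approximate linear equation for these covariances. Theorem 2 also needs Pollard's inequality in nonabelian torsion-free groups, which we prove in Section 6.

For vectors and matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ are taken entrywise. In Theorem 3, note that $0\preceq K\preceq I$ and $\varepsilon\ge p_1\ge p_2\ge\cdots$.

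For nonnegative arrays put $\operatorname{Hel}(a,b)=\sum(\sqrt a-\sqrt b)^2$. This is jointly convex and at most $\|a-b\|_1$. Since $|a-b|\le2\sqrt b\,|\sqrt a-\sqrt b|+(\sqrt a-\sqrt b)^2$, Cauchy–Schwarz gives
$$\Big|\sum(a-b)F\Big|\le2\Big(\operatorname{Hel}(a,b)\sum bF^2\Big)^{1/2}+\operatorname{Hel}(a,b)\|F\|_\infty.\tag{2}$$
The same holds for random arrays, with $\mathbb E\sum$ in place of every sum.

## 2. The monomer–dimer model

Let $\mathcal G$ be a finite bipartite graph with classes $L,R$ and positive edge weights $\lambda_{uv}$. The monomer–dimer model is the random matching $M$ with probability $Z^{-1}\prod_{uv\in M}\lambda_{uv}$. Let $\eta_{uv}$ be the indicator of $uv\in M$. Let $\chi_w$ be the indicator that $w$ is unmatched, and put $m_w=\mathbb E\chi_w$.

Conditioning on $\chi_w=1$ gives the model on $\mathcal G-w$. Conditioning on $\eta_{uv}=1$ gives the model on $\mathcal G-u-v$, together with the edge $uv$.

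### 2.1 Coupling and concentration

The next lemma uses the standard alternating path argument; see [HL, BB].

**Lemma 4.**

*(a) If $w,w'$ lie in opposite classes, then $\operatorname{Cov}(\chi_w,\chi_{w'})\ge0$. For fixed $w$, these covariances sum to at most $m_w(1-m_w)$. Summing over all vertices, $\sum_{w'}|\operatorname{Cov}(\chi_w,\chi_{w'})|\le2m_w$.*

*(b) Condition on an event of positive probability of the form $\chi_w=1$, $\chi_u\chi_v=1$ or $\chi_w\eta_{uv}=1$. The conditioned and unconditioned vectors $\chi$ can be coupled so that they differ in $O(1)$ coordinates.*

*(c) Suppose that all $m_w$ equal $m$, and let $U=\sum a_w(\chi_w-m)$. Then $\mathbb EU^2\le2m\|a\|_2^2$ and*
$$\mathbb P\big(|U|>t(\sqrt m\,\|a\|_2+\|a\|_\infty)\big)\lesssim e^{-t}.$$

*Proof.* Take independent samples $M$ on $\mathcal G$ and $M'$ on $\mathcal G-w$. The component $\Pi$ of $w$ in $M\triangle M'$ is an alternating path starting at $w$. It is trivial exactly when $\chi_w=1$.

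Given $\Pi$, the restrictions of $M$ and $M'$ to $\mathcal G-V(\Pi)$ are independent samples of the model on that graph. So we may replace the second restriction by the first without changing the law of $M'$. After this replacement, the monomer vectors $\chi,\chi'$ agree if $\Pi$ is trivial, and otherwise differ only at the two ends of $\Pi$.

If the far end lies in the class opposite to $w$, the last edge of $\Pi$ belongs to $M$, so that end is unmatched in $M'$. Since $\operatorname{Cov}(\chi_w,\chi_{w'})=m_w\mathbb E(\chi'_{w'}-\chi_{w'})$, part (a) follows. Iterating the coupling at most three times gives (b).

By (a), $\operatorname{Var}U\le2\sum m_wa_w^2$ in every monomer–dimer model. Tilting by $e^{\tau U}$ gives another such model, and (a) shows that $|\frac d{d\tau}\log m_w(\tau)|\le2\|a\|_\infty$. Hence $(\log\mathbb Ee^{\tau U})''\le2e^2m\|a\|_2^2$ when $|\tau|\le1/\|a\|_\infty$. Thus $\mathbb Ee^{\tau U}\lesssim1$ when $|\tau|=(\sqrt m\|a\|_2+\|a\|_\infty)^{-1}$, and Markov's inequality gives (c). ∎

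### 2.2 Interpolation

From now until the end of Section 4, $P$ is as in Theorem 3 and $\mathcal G$ is its support graph. The letters $u,u'$ denote rows and $v$ denotes a column.

For $m\in[0,1]$ put $r=1-m$ and
$$\Phi(m)=\max\Big\{\operatorname{Ent}(M)+\mathbb E\sum_{uv\in M}\log P_{uv}\Big\}.$$
Here $\operatorname{Ent}$ is Shannon entropy, and the maximum is over random matchings that leave each vertex unmatched with probability $m$. Such matchings exist, by thinning a perfect matching. The function $\Phi$ is concave and, by compactness, upper semicontinuous. It is therefore continuous on $[0,1]$. Also $\Phi(0)=\log\operatorname{per}P$ and $\Phi(1)=0$.

Let $0<m<1$. Following [DJ2], take $\lambda_{uv}=P_{uv}e^{\alpha_u+\alpha_v}$ and minimize $\log Z-r\sum_w\alpha_w$ over $\alpha$. This expression depends only on the numbers $b_{uv}=\alpha_u+\alpha_v$ on edges. To see that the minimum is attained, write $P$ as an average of permutation matrices, and keep in each of them the edges with $b_{uv}>0$. This gives $\log Z\ge\sum P_{uv}(b_{uv})_+-\text{const}$. So the expression is at least $\min(m,r)\sum P_{uv}|b_{uv}|-\text{const}$, which is coercive.

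At a minimizer, every $m_w$ equals $m$. **All probabilities below refer to this model.**

Gibbs' inequality gives $\Phi(m')\le\log Z-(1-m')\sum\alpha_w$ for all $m'$, and our model attains equality at $m'=m$. So $\Phi'(m)=\sum\alpha_w$ almost everywhere. Define
$$J(m)=\log\frac r{m^2}-\frac1n\sum_w\alpha_w,\qquad\Phi_0(m)=-2m\log m-r\log r-r .$$
Since $\Phi_0'=\log(r/m^2)$ and $\Phi_0(1)=0$, we get
$$\frac{\Phi(m)}n=\Phi_0(m)+\int_m^1J,\qquad\text{and so}\qquad\frac1n\log\operatorname{per}P+1=\int_0^1J.\tag{3}$$

Define $L\times R$ matrices by
$$C_{uv}=\operatorname{Cov}(\chi_u,\chi_v),\qquad c=C/m^2,\qquad q_{uv}=\mathbb E\eta_{uv}/r .$$
The matrix $q$ is doubly stochastic. By Lemma 4(a), $c$ is nonnegative, with row and column sums at most $r/m$.

We have $rq_{uv}=\lambda_{uv}\mathbb E\chi_u\chi_v=\lambda_{uv}m^2(1+c_{uv})$. Take logarithms and sum over the edges, first with weights $P$ and then with weights $q$:
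$$nJ=\sum P\log(1+c)+\sum P\log\frac Pq=\sum q\log\frac{P(1+c)}q .$$
Jensen's inequality now gives
$$0\le\frac1n\sum P_{uv}\log(1+c_{uv})\le J\le\log\Big(1+\frac{\langle P,c\rangle}n\Big).\tag{4}$$
It also follows that $\sum P\log(P/q)\le\langle P,c\rangle$. Using the row sums of $c$ and then Pinsker's inequality, we obtain
$$\langle P,c\rangle\le n\varepsilon r/m,\qquad\|P-q\|_1\le n\sqrt{2\varepsilon/m}.\tag{5}$$

### 2.3 Edge probabilities given the monomers

Put
$$Q_{uv}=\mathbb E[\eta_{uv}\mid\chi],\qquad Q^0_{uv}=P_{uv}(1-\chi_u)(1-\chi_v)/r .$$

**Lemma 5.** *For every $0<m<1$, we have $\mathbb E\operatorname{Hel}(Q,Q^0)\lesssim n\varepsilon\ell$.*

*Proof.* Let
$$\varphi(t)=1+\int_0^1\log\big(t+\tau(1-t)\big)\,d\tau=\frac{t\log(1/t)}{1-t}.$$
This function increases from $0$ to $1$ on $[0,1]$, and $\varphi(t)\le t\log(e/t)$.

We use Radhakrishnan's random-order argument [R], in the weighted form of [CK, AR]. Given $\chi$, the matching is a random bijection $\sigma$ with marginals $Q$. Reveal its values in the order of independent uniform times in $[0,1]$. Compare the conditional law of $\sigma(u)$ with the law proportional to $Q_{u\cdot}$ on the unused columns. By Gibbs' inequality, row $u$ contributes to the entropy at most
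$$\mathbb E\Big[\log\frac1{Q_{u\sigma(u)}}+\log\sum_{v\text{ unused}}Q_{uv}\Big].$$
Given $\sigma$ and the time $1-\tau$ of $u$, the inner sum has mean $t+\tau(1-t)$, where $t=Q_{u\sigma(u)}$. Jensen's inequality gives
$$\operatorname{Ent}(M\mid\chi)\le\mathbb E\sum Q\big(\log(1/Q)-1+\varphi(Q)\big).$$

Let $\mathcal E=\mathbb E\sum\big(Q\log(Q/Q^0)-Q+Q^0\big)$. Each summand is at least $(\sqrt Q-\sqrt{Q^0})^2$, so it suffices to bound $\mathcal E$. We have:

- $\operatorname{Ent}(\chi)\le-2n(m\log m+r\log r)$;
- $\mathbb E\sum Q=nr$, and $\mathbb E\sum Q^0=nr+\langle P,C\rangle/r\le nr+n\varepsilon$;
- $Q^0=P/r$ wherever $Q>0$.

Substituting these into the definition of $\Phi$ gives
$$\Phi(m)\le n\Phi_0(m)-\mathcal E+n\varepsilon+\mathbb E\sum Q\varphi(Q).$$
By (3) and (4), $\Phi\ge n\Phi_0$. Hence $\mathcal E\le n\varepsilon+\mathbb E\sum Q\varphi(Q)$.

Put $t_0=\min(1,e^3\varepsilon/r)$. The entries with $Q\le t_0$ contribute at most $nr\varphi(t_0)\lesssim n\varepsilon\ell$ to the last expectation. If $Q>t_0$, then $Q>e^3Q^0$, so the corresponding summand of $\mathcal E$ is at least $2Q\ge2Q\varphi(Q)$. Therefore $\mathcal E\le O(n\varepsilon\ell)+\mathcal E/2$. ∎

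## 3. A linear equation for the covariances

**Proposition 6.** *Let $\varepsilon^2\le m<1$ and $\max(m,\varepsilon)\le\gamma<1$. Put $s=1-\gamma$ and $\theta=1+\varepsilon/m$. Let $P'$ be a real matrix with $|P'_{uv}|\le P_{uv}$ for all $u,v$, and let $H=(I-s^2K)^{-1}P'$. Then*
$$\big|\langle(I-r^2K)c-rP,\;H\rangle\big|\lesssim n\,\ell^3\theta\,\frac\varepsilon m\sqrt{\frac\varepsilon\gamma}.$$

*Proof.* Put $\delta=\varepsilon\sqrt{\varepsilon/\gamma}$, and call a quantity *negligible* if it is $O(\ell^3\theta nm\delta)$. We will repeatedly use
$$\varepsilon^2/\gamma\le\delta,\qquad\varepsilon\sqrt{m\varepsilon}/\gamma\le\delta .$$

**Bounds on $H$.** For a matrix $N$ with rows $N_u$, put $\bar N_v=\sum_uP_{uv}N_u$ and $\nabla_{uv}N=N_u-\bar N_v$. Then
$$\sum P_{uv}\|\nabla_{uv}N\|_2^2=\operatorname{tr}N^T(I-K)N .$$
The matrix $T=(I-s^2K)^{-1}=\sum_{j\ge0}s^{2j}K^j$ is nonnegative, with row sums at most $1/\gamma$. So if $a$ is any of the vectors $H_u$ or $\bar H_v$, then
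$$\|a\|_1\le1/\gamma,\qquad\|a\|_2\le\sqrt\varepsilon/\gamma,\qquad\|a\|_\infty\le\varepsilon/\gamma.\tag{6}$$

We have $T(I-K)T\preceq T\preceq I/\gamma$, and both $\|P'\|_2^2$ and $\|K\|_2^2$ are at most $n\varepsilon$. Also $H=P'+s^2(TK)P'$, and the columns of $P'$ have Euclidean norm at most $\sqrt\varepsilon$. Thus $\|\nabla_{uv}H\|_\infty\le2\varepsilon+\sqrt\varepsilon\,\|\nabla_{uv}(TK)\|_2$. These facts give
$$\sum P_{uv}\|\nabla_{uv}H\|_2^2\le\frac{n\varepsilon}\gamma,\qquad\sum P_{uv}\|\nabla_{uv}H\|_\infty^2\lesssim\frac{n\varepsilon^2}\gamma.\tag{7}$$

**Linear statistics.** Define the centred random vectors
$$x=(\chi_u-m)_{u\in L},\quad y=(\chi_v-m)_{v\in R},\quad z=P^Tx,\quad\psi=Hy,\quad\bar\psi=P^T\psi .$$
Then $\mathbb E\langle x,\psi\rangle=\langle C,H\rangle$ and $\mathbb E\langle z,\bar\psi\rangle=\langle KC,H\rangle$.

Put $\xi=40\ell\sqrt{m\varepsilon\theta}$. By (6) and Lemma 4(c), if $U$ is any of $z_v$, $\gamma\psi_u$ or $\gamma\bar\psi_v$, then
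$$|U|\le1,\qquad\mathbb EU^2\le2m\varepsilon,\qquad\mathbb P(|U|>\xi)\lesssim\varepsilon^{20}.\tag{8}$$

Consider the three quantities
$$I_1=\mathbb E\sum_{u,v,u'}P_{uv}\chi_u\eta_{u'v}(\psi_{u'}-\psi_u),\qquad I_2=\mathbb E\sum_{u,v}P_{uv}\chi_u\chi_v\psi_u,\qquad I_3=\mathbb E\sum_{u,v}\eta_{uv}z_v\psi_u .$$
We have $\sum_uP_{uv}\chi_u=m+z_v$, and the $\eta$'s at a vertex $w$ sum to $1-\chi_w$. Expanding $I_1$ therefore gives the identity
$$I_1=I_2+I_3-(1+m)\langle C,H\rangle.\tag{9}$$
We estimate the three quantities in turn.

**Step 1: $rI_1$ is negligible.** On triples $(u,v,u')$ for which $uv$ and $u'v$ are edges, define
$$\pi=rP_{uv}P_{u'v},\qquad\nu=P_{uv}\mathbb E[Q_{u'v}\mid\chi_u=1],\qquad\nu^0=P_{uv}\mathbb E[Q^0_{u'v}\mid\chi_u=1].$$
Note that $m+\xi\lesssim m\ell\theta$. By convexity, Lemma 5 and (8),
$$\operatorname{Hel}(\nu,\nu^0)\le\frac1m\,\mathbb E\sum_{u',v}(m+z_v)\Big(\sqrt{Q_{u'v}}-\sqrt{Q^0_{u'v}}\Big)^2\lesssim n\varepsilon\ell^2\theta+\frac{n\varepsilon^{20}}{mr}.$$

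Next put $t_{uw}=\mathbb E[\chi_w\mid\chi_u=1]-m$. Then
$$\big|\mathbb E[(1-\chi_{u'})(1-\chi_v)\mid\chi_u=1]-r^2\big|\le|t_{uu'}|+|t_{uv}|+\big|\operatorname{Cov}(\chi_{u'},\chi_v\mid\chi_u=1)\big| .$$
Apply Lemma 4(a) to $\mathcal G$ and to $\mathcal G-u$. The first and third terms on the right each sum to at most $2$ over $u'$, and the second sums to at most $2$ over $v$. As the entries of $P$ are at most $\varepsilon$, we get $\|\nu^0-\pi\|_1\le6n\varepsilon/r$. Therefore
$$\operatorname{Hel}(\nu,\pi)\lesssim n\varepsilon\ell^2\theta/r .$$

For $u\ne u'$ put $\Delta(u,v,u')=\mathbb E[\psi_{u'}-\psi_u\mid\chi_u\eta_{u'v}=1]$, and put $\Delta(u,v,u)=0$. Then $I_1=m\sum\nu\Delta$.

The events $\chi_u\eta_{u'v}=1$ and $\chi_{u'}\eta_{uv}=1$ induce the same law of $y$: in both cases $v$ is matched, and the rest is the model on $\mathcal G-u-v-u'$. So $\Delta$ is antisymmetric in $u,u'$, and $\sum\pi\Delta=0$.

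By Lemma 4(b), $|\Delta|\lesssim\|H_{u'}-H_u\|_\infty\le\|\nabla_{uv}H\|_\infty+\|\nabla_{u'v}H\|_\infty$. Now (2), (6) and (7) give
$$r|I_1|=rm\Big|\sum(\nu-\pi)\Delta\Big|\lesssim m\Big(n\varepsilon\ell^2\theta\cdot\frac{n\varepsilon^2}\gamma\Big)^{1/2}+m\,n\varepsilon\ell^2\theta\cdot\frac\varepsilon\gamma ,$$
which is negligible.

**Step 2: $rI_2=rm^2\langle P,H\rangle-m^2\langle C,H\rangle$, up to a negligible error.** We have
$$I_2=m^2\sum P_{uv}(1+c_{uv})\,\mathbb E[\psi_u\mid\chi_u\chi_v=1].$$
The conditional expectation is $O(\varepsilon/\gamma)$ by Lemma 4(b), and it equals $\mathbb E[\psi_u\mid\eta_{uv}=1]+H_{uv}$.

Replace $P_{uv}(1+c_{uv})$ by $q_{uv}$, and then replace $\langle q,H\rangle$ by $\langle P,H\rangle$. By (5), the total cost is
$$O\Big(m^2n\Big(\sqrt{\frac\varepsilon m}+\frac\varepsilon m\Big)\frac\varepsilon\gamma\Big)=O(nm\delta).$$
The claim follows because
$$r\sum q_{uv}\mathbb E[\psi_u\mid\eta_{uv}=1]=\mathbb E\sum_u(1-\chi_u)\psi_u=-\langle C,H\rangle .$$

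**Step 3: $rI_3=r^2\langle KC,H\rangle$, up to a negligible error.** Put $F_{uv}=z_v(\psi_u-\bar\psi_v)$, which is a function of $\chi$. Since $\sum_uP_{uv}F_{uv}=0$ and $\sum_u\eta_{uv}=r-y_v$,
$$I_3-r\langle KC,H\rangle=\mathbb E\sum(Q-Q^0)F+\mathbb E\sum(Q^0-rP)F-\mathbb E\sum_vy_vz_v\bar\psi_v.\tag{10}$$

Changing $O(1)$ coordinates of $\chi$ changes $z_v$ by $O(\varepsilon)$, and changes $\psi_u$ and $\bar\psi_v$ by $O(\varepsilon/\gamma)$. By (8), each conditioning in Lemma 4(b) therefore changes the means of $z_v\bar\psi_v$ and $F_{uv}$ by
$$O\big(\varepsilon\sqrt{m\varepsilon}/\gamma+\varepsilon^2/\gamma\big)=O(\delta).$$
So $\mathbb E\,y_vz_v\bar\psi_v=O(m\delta)$, and the last term of (10) is negligible. For the same reason,
$$\mathbb E\big[\big((1-\chi_u)(1-\chi_v)-r^2\big)F_{uv}\big]=C_{uv}\,\mathbb EF_{uv}+O(m\delta).$$
Here $|\mathbb EF_{uv}|\lesssim m\varepsilon/\gamma$ by (8), and $\langle P,C\rangle\le nm\varepsilon$. Hence $r$ times the middle term of (10) is negligible.

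For the first term, let $\tilde F_{uv}=F_{uv}$ if $|z_v|$, $\gamma|\psi_u|$ and $\gamma|\bar\psi_v|$ are all at most $\xi$, and let $\tilde F_{uv}=0$ otherwise. The row and column sums of $Q+Q^0$ are at most $2/r$, and each of the three conditions concerns a single vertex. So (8) gives
$$r\,\mathbb E\sum(Q+Q^0)|F-\tilde F|\lesssim n\varepsilon^{20}/\gamma,$$
which is negligible because $m\ge\varepsilon^2$.

We have $\|\tilde F\|_\infty\le2\xi^2/\gamma$. By Lemma 4(c) and (7),
$$\mathbb E\sum Q^0\tilde F^2\le\frac{\xi^2}r\sum P_{uv}\,\mathbb E(\psi_u-\bar\psi_v)^2\le\frac{2\xi^2mn\varepsilon}{r\gamma}.$$
Now (2) and Lemma 5 give
$$r\Big|\mathbb E\sum(Q-Q^0)\tilde F\Big|\lesssim\Big(n\varepsilon\ell\cdot\frac{\xi^2mn\varepsilon}\gamma\Big)^{1/2}+n\varepsilon\ell\,\frac{\xi^2}\gamma\lesssim\ell^3\theta nm\delta .$$
This completes Step 3.

Multiply (9) by $r$ and insert the three steps. Since $r(1+m)+m^2=1$, we find that $\langle(I-r^2K)C-rm^2P,H\rangle$ is negligible. Dividing by $m^2$ proves the proposition. ∎

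## 4. Proof of Theorem 3 for matrices

Put
$$G(m)=\frac1n\operatorname{tr}K\big(I-(1-m)^2K\big)^{-1}=\sum_{j\ge1}(1-m)^{2j-2}p_j .$$
With $a=1-\sqrt{1-\varepsilon}\in[\varepsilon/2,\varepsilon]$, termwise integration gives
$$D=\int_a^1(1-m)G(m)\,dm.\tag{11}$$
An eigenvalue $\lambda\in[0,1]$ of $K$ contributes $\lambda/\big(\frac{1-\lambda}m+\lambda(2-m)\big)$ to $nmG(m)$. So $mG(m)$ is increasing in $m$.

Fix $\varepsilon^2\le\mu\le\varepsilon\le\gamma\le1/4$. We compare (3) with (11) on three ranges.

**The range $\gamma\le m<1$.** Let $c^0=r(I-r^2K)^{-1}P$. Its entries lie in $[0,\varepsilon/m]$, and $\langle P,c^0\rangle=nrG(m)$. Apply Proposition 6 with its parameter $\gamma$ equal to $m$, and with $P'_{uv}=P_{uv}\operatorname{sign}(c_{uv}-c^0_{uv})$. This gives
$$\sum P_{uv}|c_{uv}-c^0_{uv}|\lesssim n\ell^3(\varepsilon/m)^{3/2}.$$
Entrywise, $\log(1+c)\ge c^0-(c^0)^2-|c-c^0|$. So (4) yields
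$$|J(m)-(1-m)G(m)|\lesssim\ell^3(\varepsilon/m)^{3/2}.$$

**The range $\mu\le m\le\gamma$.** Let $s=1-\gamma$ and $H=(I-s^2K)^{-1}P$. Then
$$\langle P,c\rangle=\langle(I-r^2K)c-rP,H\rangle+r\langle P,H\rangle+(r^2-s^2)\langle c,KH\rangle .$$
Here $\langle P,H\rangle=nG(\gamma)$ and $0\le r^2-s^2\le2\gamma$. The bounds on the row and column sums of $c$ show that its operator norm is at most $1/m$. The trace norm of $KH$ is at most $nG(\gamma)$. By (4) and Proposition 6,
$$0\le J(m)\le\frac{3\gamma G(\gamma)}m+O\Big(\ell^3\Big(1+\frac\varepsilon m\Big)\frac\varepsilon m\sqrt{\frac\varepsilon\gamma}\Big).$$

**The range $m\le\mu$.** Here (4) and (5) give $0\le J(m)\le\log(1+\varepsilon/m)$.

Finally, monotonicity of $mG(m)$ gives $\int_a^\gamma G\le\gamma G(\gamma)\log(2\gamma/\varepsilon)$. Put $\Lambda=\log(e\gamma/\mu)$. Integrating the estimates above, we obtain
$$\Big|\frac1n\log\operatorname{per}P+1-D\Big|\lesssim\big(\mu+\gamma G(\gamma)\big)\Lambda+\ell^3\varepsilon\sqrt{\frac\varepsilon\gamma}\Big(\Lambda+\frac\varepsilon\mu\Big).\tag{12}$$

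For (a), take $\mu=\varepsilon/\ell$ and $\gamma=\varepsilon\ell^{10}$. Then $\Lambda\lesssim\log\ell$, and the last term of (12) is $O(\varepsilon/\ell)$. Also
$$\gamma G(\gamma)\log\frac1{2\gamma}\le\int_\gamma^{1/2}G\le2D,$$
so $\gamma G(\gamma)\lesssim D/\ell$. This proves (a).

For (b), take $\mu=\varepsilon^{7/6}$ and $\gamma=\varepsilon^{1/3}$. Since the $p_j$ decrease, the hypothesis gives
$$G(\gamma)\lesssim\kappa\varepsilon\gamma^{-1/2}+\kappa\varepsilon^{3/2}\gamma^{-1}\lesssim\kappa\varepsilon\gamma^{-1/2}.$$
So the right side of (12) is $O(\kappa\varepsilon^{7/6}\ell^3)$. ∎

## 5. Amenable groups

We recall the definition from [LS, Section 4]. Let $f\ge0$ have finite nonempty support $A$. For finite $F\subset\Gamma$ put $F^\circ=\{v\in\Gamma:vA^{-1}\subset F\}$ and
$$W(F)=\sum_\sigma\prod_{u\in F}f(u^{-1}\sigma(u)),$$
where $\sigma$ runs over the injections $F\to FA$ whose image contains $F^\circ$. Then $\operatorname{per}(f)=\lim|F|^{-1}\log W(F)$ along right Følner sets. Li and Schmidt show that this limit exists and that
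$$h(X_A)=\operatorname{per}(1_A)=\log k+\operatorname{per}(1_A/k).$$

**Proof of Theorem 3 for groups.** Let $f\le\varepsilon$ be a probability vector, and let $f_{\min}$ be its least positive value. Form the block diagonal matrix consisting of $N=\lceil1/\varepsilon\rceil$ copies of $(f(u^{-1}v))_{u\in F,\,v\in FA}$.

Its row sums are $1$. Write its column sums as $1-d_v$. Then $d_v=0$ on the copies of $F^\circ$, and $f_{\min}\le d_v\le1$ elsewhere. Moreover $\sum d_v=b$, where $b=N(|FA|-|F|)$.

If $b>0$, append $b$ rows equal to $(d_v/b)_v$. The result $P_F$ is doubly stochastic of order $n=N|FA|$, with entries at most $\varepsilon$.

Given an injection of the old rows into the columns, the new rows contribute to the permanent the factor $b!\,b^{-b}\prod_{v\text{ unused}}d_v$. Hence
$$(f_{\min}/e)^b\,W(F)^N\le\operatorname{per}P_F\le W(F)^N .$$
Along a Følner sequence $b/n\to0$, so $\frac1n\log\operatorname{per}P_F\to\operatorname{per}(f)$.

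If $u(AA^{-1})^j\subset F$, then the diagonal entry of $(P_FP_F^T)^j$ at each copy of $u$ equals $((ff^*)^j)(1)$. For fixed $j$, the proportion of such rows tends to $1$. So each $p_j$ converges to its counterpart on $\Gamma$, and so does $D$, by dominated convergence. The hypothesis of (b) involves finitely many $j$, so it eventually holds for $P_F$ with $2\kappa$ in place of $\kappa$. Both estimates now pass to the limit. ∎

**Proof of Theorem 1.** Apply Theorem 3(a) with $f=1_A/k$ and $\varepsilon=1/k$, and use $\varepsilon\lesssim D(A)$. ∎

**Polynomial growth is not needed in (1).** Take $f=1_A$, with $k$ arbitrary. Let $B=(f(u^{-1}v))_{u\in F,\,v\in FA}$, and let $E$ be the $FA\times FA$ diagonal indicator matrix of $FA\setminus F^\circ$. The square $0$–$1$ matrix
$$\begin{pmatrix}B&0\\E&B^T\end{pmatrix}$$
has row sums at most $k$. Its permanent is $\sum_S(\operatorname{per}B[F,S])^2$, summed over the sets $S$ with $F^\circ\subset S\subset FA$ and $|S|=|F|$.

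Brègman's theorem bounds the permanent of a $0$–$1$ matrix with row sums $r_i$ by $\prod(r_i!)^{1/r_i}$. Together with Cauchy–Schwarz, this gives
$$W(F)^2\le2^{|FA\setminus F^\circ|}\,(k!)^{(|F|+|FA|)/k}.$$
Since $|FA\setminus F^\circ|=o(|F|)$, we get $h(X_A)\le\frac1k\log k!$.

## 6. Torsion-free groups

For the integers, the next lemma follows from Pollard's theorem [P]. The case $t=1$ is Kemperman's inequality [K]. The proof adapts the method of atoms (see [H]) and adds a second-moment count.

**Lemma 7.** *Let $X,A,Y$ be finite subsets of a torsion-free group, and let $N=\#\{(x,a)\in X\times A:xa\in Y\}$. For every integer $0\le t\le\min(|X|,|A|)$,*
$$N\le t|Y|+(|X|-t)(|A|-t).\tag{13}$$

*Proof.* Let $n_1,n_2,n_3$ be the three cardinalities. If they satisfy the triangle inequalities, the minimum over $t$ of the right side of (13) is
$$\big\lceil(2n_1n_2+2n_2n_3+2n_3n_1-n_1^2-n_2^2-n_3^2)/4\big\rceil .$$
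Otherwise it is the product of the two smallest. So this minimum is symmetric in the three cardinalities. Also, $N$ counts the solutions of $xaz=1$ in $X\times A\times Y^{-1}$, which is invariant under cyclic rotation of these three sets.

Suppose the lemma fails. Choose a counterexample whose smallest cardinality $k$ is as small as possible, and rotate it so that $|A|=k$. Fix $A$ and a value $t$ for which (13) fails, and put $t'=k-t$. For variable finite sets $X,Y$ define the integer
$$b(X,Y)=t|Y|+t'|X|-N(X,Y).$$
Failure of (13) means $b<tt'$. Since $N\le k\min(|X|,|Y|)$, we always have $b\ge0$. In particular $t,t'\ge1$.

Call $(X,Y)$ *admissible* if $|X|\ge t$ or $|Y|\ge t'$. Choose an admissible pair minimizing $b$ and, subject to that, minimizing $|X|$. Then $b<tt'$. From $N\le|X||Y|$ we get
$$(|X|-t)(|Y|-t')\ge tt'-b>0,$$
so $|X|>t$ and $|Y|>t'$. Thus this pair again gives a counterexample. By the choice of $k$, we have $|X|,|Y|\ge k$.

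Let $g\ne1$. Checking each pair $(x,xa)$ separately shows that
$$b(X\cap gX,Y\cap gY)+b(X\cup gX,Y\cup gY)\le b(X,Y)+b(gX,gY)=2b(X,Y).$$
The pair of unions is admissible, so $b(X\cap gX,Y\cap gY)\le b(X,Y)$. As $g$ has infinite order, $X\cap gX$ is a proper subset of $X$. So the pair of intersections is not admissible:
$$|X\cap gX|\le t-1,\qquad|Y\cap gY|\le t'-1 .$$

Put $d(a)=|Xa\cap Y|$ for $a\in A$, so that $\sum d(a)=N$. For distinct $x,x'\in X$, at most $t'-1$ elements $a$ satisfy $xa,x'a\in Y$. Since $N\le k|X|\le|X|^2$,
$$N^2/k\le\sum_ad(a)^2\le N+(t'-1)|X|^2\le t'|X|^2 .$$
Counting pairs in $Y$ instead gives $N^2/k\le t|Y|^2$.

Put $w=\sqrt{tt'}/k\in(0,\frac12]$. The last two inequalities give
$$b\ge N\big(\sqrt{t/k}+\sqrt{t'/k}-1\big)=N\big(\sqrt{1+2w}-1\big)\ge\tfrac45wN .$$
On the other hand, $N=t|Y|+t'|X|-b>k^2-tt'\ge\frac34k^2$. Hence $b>\frac35wk^2>w^2k^2=tt'$, a contradiction. ∎

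We pass to return probabilities by majorization, as Lev [Le] does in cyclic groups of prime order.

**Lemma 8.** *If $A$ is a $k$-element subset of a torsion-free group, then $p_j(A)\le p_j([k])$ for all $j$.*

*Proof.* Products of functions in this proof are convolutions. For finitely supported nonnegative functions, write $\phi\prec\phi'$ if, for every $N$, the sum of the $N$ largest values of $\phi$ is at most the corresponding sum for $\phi'$. Put $f=1_A/k$ and $f_0=1_{[k]}/k$.

Let $Y$ be a finite subset of the group, and let $I\subset\mathbb Z$ be an interval with $|I|=|Y|$. For integers $0\le t\le\min(|I|,k)$ we have $\sum(1_I1_{[k]}-t)_+=(|I|-t)(k-t)$. Taking $t$ to be the $N$-th largest value of $1_I1_{[k]}$, we see that its $N$ largest values sum to $tN+(|I|-t)(k-t)$. Lemma 7, applied to $A$ and to $A^{-1}$, therefore gives
$$1_Yf\prec1_If_0^*,\qquad1_Yf^*\prec1_If_0^* .$$

We claim that every product $\phi$ of $i$ factors from $\{f,f^*\}$ satisfies $\phi\prec f_0^i$. This is clear for $i=0$. Suppose it holds for $\phi$, and let $\downarrow$ denote decreasing rearrangement. The rearrangement inequality and summation by parts give
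$$\langle\phi f,1_Y\rangle=\langle\phi,1_Yf^*\rangle\le\big\langle(f_0^i)^\downarrow,(1_If_0^*)^\downarrow\big\rangle .$$
The functions $f_0^i$ and $1_If_0^*$ on $\mathbb Z$ are symmetric and unimodal. Translate $I$ so that their centres differ by at most $1/2$. They are then similarly ordered, so the right side equals $\langle f_0^i,1_If_0^*\rangle=\langle f_0^{i+1},1_I\rangle$. Hence $\phi f\prec f_0^{i+1}$. The same argument applies to $\phi f^*$, which proves the claim.

In particular, $p_j(A)\le\max f_0^{2j}=p_j([k])$. ∎

**Proof of Theorem 2.** By Fourier inversion,
$$k\,p_j([k])=\int_{-k/2}^{k/2}\phi_k(x)^{2j}\,dx,\qquad\phi_k(x)=\frac{\operatorname{sinc}x}{\operatorname{sinc}(x/k)} .$$

There is an absolute $\beta>0$ such that $\phi_k(x)^2\le(1+\beta x^2)^{-1}$ for $|x|\le k/2$. For $|x|\ge1$ this follows from $|\phi_k(x)|\le1/(2|x|)$. For $|x|\le1$ it follows from
$$1-\phi_k(x)^2=\frac2{k^2}\sum_{a,a'\in[k]}\sin^2\frac{\pi(a-a')x}k,$$
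by keeping the pairs with $k/4\le|a-a'|\le k/2$. Letting $k\to\infty$ gives the same bound for $\operatorname{sinc}^2$ on $\mathbb R$.

Consequently $k\,p_j([k])\lesssim j^{-1/2}$. By Lemma 8, Theorem 3(b) applies to $1_A/k$ with an absolute $\kappa$. This proves the formula for $h(X_A)$. Lemma 8 also gives $D(A)\le D([k])$, and equality holds for $A=\{1,g,\dots,g^{k-1}\}$.

It remains to evaluate $D([k])$. Put $s_j=\int_{\mathbb R}\operatorname{sinc}^{2j}$, so that $s_j\lesssim j^{-1/2}$ and $c_*=\sum_js_j/(2j)$. For $j=1$ we have $k\,p_1([k])=s_1=1$. For $j\ge2$, use $1-\operatorname{sinc}^{2j}(x/k)\lesssim jx^2/k^2$ on $|x|\le k/2$, and $1\le4x^2/k^2$ outside this interval. This gives
$$|k\,p_j([k])-s_j|\lesssim\frac j{k^2}\int_{\mathbb R}\frac{x^2\,dx}{(1+\beta x^2)^j}\lesssim\frac1{k^2\sqrt j}.$$
Therefore
$$|kD([k])-c_*|\lesssim k^{-2}+\sum_{j\ge1}\min(1,j/k)\,j^{-3/2}\lesssim k^{-1/2}.\qquad∎$$

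Theorem 2 shows that progressions maximize $h(X_A)$ in torsion-free groups up to an error $O(k^{-7/6}\log^3k)$. We do not know whether they are exact maximizers for every $k$.
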